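\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\ALG}{ALG}
\DeclareMathOperator{\OPT}{OPT}

\title{The $1-1/e$ Conjecture for Online Budgeted Allocation\\ Fails Even When Every Bid is Small or Full}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Online budgeted allocation has competitive ratio $1-1/e$ when every positive bid equals the bidder's budget, and also when every bid is vanishingly small. We prove that the ratio is strictly below $1-1/e$ when bids of just these two kinds appear together. On the same inputs, $1-1/e$ is attainable if items stay indivisible but their supply is enforced only in expectation. Thus online rounding itself costs a constant in the competitive ratio. We also attain $1-1/e$, with no relaxation, when no single advertiser places bids of both kinds.
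\end{abstract}

\section{Introduction}\label{sec:intro}

In online budgeted allocation, advertisers $j$ with budgets $B_j$ are known in advance and items arrive one at a time. Item $t$ reveals a bid $b_{tj}\in[0,B_j]$ for each advertiser. The algorithm gives the item to at most one advertiser, who pays the smaller of its bid and its remaining budget. The objective is total revenue, and the input does not depend on the algorithm's random choices.

Call a bid \emph{full} if $b_{tj}=B_j$ and \emph{$\delta$-small} if $b_{tj}\le\delta B_j$. When all positive bids are full, the problem is vertex-weighted online matching, and the optimal ratio is $1-1/e$ \cite{KVV90,AGKM11,DJK13}. When all bids are $\delta$-small, it is the AdWords problem, and the optimal ratio tends to $1-1/e$ as $\delta\to0$ \cite{MSVV07,BJN07}. These two results suggested that $1-1/e$ should be attainable for all bids. Huang, Zhang, and Zhang \cite{HZZ24} were the first to beat $1/2$ for general bids, and their guarantee has since been raised to $0.504$ \cite{CHS24} and then $0.530$ \cite{HPYZ26}.

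Panigrahi and Zhang \cite{PZ26} recently disproved the conjecture. Their obstacle is \emph{packing}: bids of $1/2$ and $3/4$ leave budget remainders that later items do not fit. Is packing the only obstacle? The algorithms above also struggle with \emph{contention}. After a few random decisions, several advertisers may need the same item in the same outcome. In matching, contention rules out lossless rounding of arbitrary fractional solutions \cite{BNW23}, yet it costs nothing in the optimal ratio.

We show that contention alone defeats the conjecture, already on inputs built from the two cases that motivated it. Call an input \emph{$\delta$-mixed} if each of its bids is full or $\delta$-small.

\begin{theorem}\label{thm:main}
For every $\delta>0$ and every randomized online algorithm, there is a $\delta$-mixed input on which
\[
\EE[\ALG]\le\left(1-\frac1e-3\cdot10^{-5}\right)\OPT.
\]
\end{theorem}

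To identify the cause of the loss, we use the online form of the configuration relaxation. A \emph{lottery algorithm} maintains, separately for each advertiser $j$, a distribution for its remaining budget $r_j$. When item $t$ arrives, it chooses functions $x_j:[0,B_j]\to[0,1]$ with $\sum_j\EE[x_j(r_j)]\le1$. Advertiser $j$ then receives the whole item with probability $x_j(r_j)$ and pays $\min(b_{tj},r_j)$. The revenue is the sum of the expected payments. Every randomized algorithm induces a lottery algorithm with the same expected revenue. A lottery algorithm still has to pack indivisible bids into budgets, but it faces no contention.

\begin{theorem}\label{thm:lottery}
There is a lottery algorithm whose revenue on every $\delta$-mixed input is at least $\frac{1}{1+\delta}\left(1-\frac1e\right)\OPT$.
\end{theorem}

For small $\delta$, the two theorems separate randomized algorithms from lottery algorithms. No rounding scheme attains the ratio of the relaxation, even if the scheme and the relaxed solution are designed together. We know of no earlier separation of this kind for budgeted allocation. The argument of \cite{PZ26} is linear in the distributions of the individual budgets and applies to lottery algorithms too. The $0.612$ bound of \cite{KPV13} is measured against a linear program rather than $\OPT$.

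Our last result shows that the hard input must contain advertisers who place both kinds of bid.

\begin{theorem}\label{thm:separated}
For every $\delta\in(0,1)$, there is a randomized online algorithm with ratio $(1-\sqrt\delta)(1-1/e)$ on inputs where, for each advertiser, the positive bids are all equal or all $\delta$-small.
\end{theorem}

These results fall short of determining the ratio for general bids, and they do not narrow its known numerical range. Our constant is smaller than that of \cite{PZ26}, and we use two budget values where they use one. However, \hyperref[app:general]{Appendix~\ref*{app:general}} gives a $0.567$-competitive lottery algorithm for general bids. Hence any upper bound approaching the current algorithms must exploit contention.

\section{The Input Distribution}\label{sec:construction}

The building block is the instance of \cite{KVV90}, which we call a \emph{ladder}. In each round of a ladder, one item arrives with a full bid from every member still in the ladder. A uniformly random member then leaves. \emph{Round $s$} is the round that begins with $s$ members, so round numbers decrease over time. All bids not specified are $0$.

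Fix the constants
\[
p=\frac{3}{40},\qquad q=\frac1{10},\qquad u=\frac35,\qquad \lambda=\frac15.
\]
Let $m$ be a large integer. Write $z_+=\max(z,0)$, and set
\[
N=\lceil e^{1-p}m\rceil,\qquad n=\lceil e^{1-q}m\rceil,\qquad
\Phi(v)=\sum_{s=1}^m\left(1-\frac{vm}{s}\right)_+,\qquad
\beta=\frac{\lambda}{(1-\lambda)\Phi(u)}.
\]
There are $N$ \emph{leaders}, each with budget $1$. There are also $m$ disjoint \emph{crowds}, each consisting of $n$ \emph{followers} with budget $\beta$. The items arrive in three phases.

\paragraph{First phase.}
Run rounds $N,N-1,\dots,m+1$ of a ladder on the leaders. The $m$ leaders still in the ladder are the \emph{survivors}. Pair them with the crowds in order of their indices.

\paragraph{Middle phase.}
For each crowd in turn, run all $n$ rounds of a ladder on its followers. In each round $s\le m$, the crowd's leader also bids, offering
\[
a_s=\frac{1}{\Phi(u)}\left(1-\frac{um}{s}\right)_+.
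\]
These bids are chosen so that
\begin{equation}\label{eq:bids}
\sum_{s=1}^m a_s=1
\qquad\text{and}\qquad
\lambda a_s=(1-\lambda)\beta\left(1-\frac{um}{s}\right)_+.
\end{equation}
The $m$ followers present in round $m$ are \emph{late}, and the others are \emph{early}.

\paragraph{Final phase.}
Toss an independent coin that shows heads with probability $\lambda$. On heads, one item arrives for each late follower, with a full bid from that follower alone. On tails, one item arrives for each survivor, with a full bid from that survivor alone.

\medskip
The only positive bids that are not full are the $a_s$. Since $a_s\le1/\Phi(u)\to0$ as $m\to\infty$, the input is $\delta$-mixed for large $m$.

The idea is as follows. About a $p$ fraction of the survivors, at least, reach the middle phase with their budgets intact. Such a leader needs every item on which it bids, in case of heads. Its crowd needs some of the same items, in case of tails. Serving the crowd early sacrifices the leader's highest bids, while serving it late lets followers leave unserved. A lottery algorithm largely escapes this choice, because serving the leader uses only about a $p$ fraction of each item. Bid ratios that drift over time are known to trouble the Perturbed Greedy algorithm \cite{Udw21,LTXZZ23}. Here they hurt every algorithm.

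\section[Proof of Theorem 1]{Proof of Theorem~\ref{thm:main}}\label{sec:analysis}

\subsection{Optimal Revenue}

\begin{lemma}\label{lem:opt}
In every outcome of the construction, $\OPT=N+mn\beta$.
\end{lemma}
\begin{proof}
This is the sum of the budgets, so it suffices to exhaust them all. Give each final-phase item to its only bidder. On tails, give each ladder item to the member who leaves after its round. On heads, do the same, except that the items of rounds $m,\dots,1$ of each crowd go to its leader. By \eqref{eq:bids}, they exhaust the leader's budget.
\end{proof}

By Yao's principle \cite{Yao77}, it now suffices to bound the expected revenue of a fixed deterministic algorithm.

\subsection{Revenue from One Crowd}

In any ladder, let $x_s$ indicate that the item of round $s$ earns a positive payment from a member of the ladder. Each member pays in at most one round. We will use the following fact.
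\begin{quote}
$(\ast)$ Given the history up to the assignment in round $s$, a member who pays in that round is among the last $k\le s$ members with probability $k/s$.
\end{quote}

Call a survivor \emph{fresh} if it paid nothing in the first phase. Every other survivor has exhausted its budget. Fix a crowd, and let $y_j$ be the amount that advertiser $j$ pays in its rounds. Averaged over the coin, the revenue from this crowd and its leader in the last two phases is at most
\[
Y=\sum_{j\text{ early}}y_j+\sum_{j\text{ late}}\bigl(\lambda\beta+(1-\lambda)y_j\bigr)
+\mathbf 1[\text{leader is fresh}]\bigl(1-\lambda+\lambda y_{\mathrm{leader}}\bigr).
\]
For $v\in(0,1]$, put $c(v)=\lambda+(1-\lambda)v\le1$ and
\[
D(v)=\beta c(v)m+\beta\sum_{s=m+1}^n\left(1-\frac{c(v)m}{s}\right)+(1-\lambda)\beta\,\Phi(v).
\]
The parameter $v$ plays the role of the scaling factor in the potential of \cite{PZ26}. The new step is to choose it \emph{after} conditioning on the leader's state. This step is not valid for lottery algorithms.

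\begin{lemma}\label{lem:crowd}
Condition on the history before the crowd's first round. If the leader is exhausted, then $\EE[Y]\le D(e^{-q})$. If it is fresh, then $\EE[Y]\le1-\lambda+D(u)$.
\end{lemma}
\begin{proof}
By $(\ast)$ with $k=m$, the followers' part of $Y$ has expectation
\[
\lambda\beta m+\beta\sum_{s>m}\left(1-\frac{\lambda m}{s}\right)\EE[x_s]+(1-\lambda)\beta\sum_{s\le m}\EE[x_s].
\]
By $(\ast)$ with $k=1$, the sum $\sum_s\EE[x_s]/s$ is the probability that the last follower pays in some round, so it is at most $1$. We may therefore add the non-negative quantity
\[
(1-\lambda)\beta vm\left(1-\sum_s\frac{\EE[x_s]}{s}\right).
\]
For $s>m$, the coefficient of $\EE[x_s]$ becomes $\beta(1-c(v)m/s)\ge0$. Thus the followers' part is at most
\begin{equation}\label{eq:followers}
\beta c(v)m+\beta\sum_{s>m}\left(1-\frac{c(v)m}{s}\right)
+(1-\lambda)\beta\sum_{s\le m}\left(1-\frac{vm}{s}\right)_+\EE[x_s].
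\end{equation}
This is at most $D(v)$, and $v=e^{-q}$ gives the first claim.

Now suppose the leader is fresh, and take $v=u$. The leader cannot receive an item that a follower receives, so $y_{\mathrm{leader}}\le\sum_{s\le m}a_s(1-x_s)$. By \eqref{eq:bids}, its part of $Y$ has expectation at most
\[
1-\lambda+(1-\lambda)\beta\sum_{s\le m}\left(1-\frac{um}{s}\right)_+\bigl(1-\EE[x_s]\bigr).
\]
Adding \eqref{eq:followers} gives $1-\lambda+D(u)$.
\end{proof}

Write $D_0=D(e^{-q})$, and let $\gamma=1-\lambda+D(u)-D_0$ be the difference between the two bounds. To state their limits, define
\[
\phi(v)=1-v+v\ln v,\qquad h(z)=e^{-z}-1+z,
\]
\[
\mu=\frac{\lambda}{(1-\lambda)\phi(u)},\qquad C=(1-\lambda)\mu\,(1-e^{-q}-uq).
\]

\begin{lemma}\label{lem:limits}
As $m\to\infty$, we have $\beta m\to\mu$, $\;D_0\to(1-1/e)\mu e^{1-q}+\lambda\mu h(q)$, and $\gamma\to1-C$.
\end{lemma}
\begin{proof}
We have $\Phi(v)/m\to\int_v^1(1-v/z)\,dz=\phi(v)$, which gives the first limit. Since $\sum_{s=m+1}^n1/s\to1-q$,
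\[
D(v)\to\mu\Bigl[e^{1-q}-1+\lambda q+(1-\lambda)\bigl(vq+\phi(v)\bigr)\Bigr].
\]
For $v=e^{-q}$ we have $vq+\phi(v)=1-e^{-q}$, so the bracket equals $e^{1-q}-e^{-q}+\lambda h(q)$. This is the second limit. Finally,
\[
D(u)-D_0\to(1-\lambda)\mu\bigl(uq+\phi(u)-1+e^{-q}\bigr)=\lambda-C.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:numbers}
We have $0<C<1$, $\;pC-h(p)-\lambda\mu h(q)>0.00028$, and $e^{1-p}+\mu e^{1-q}<9.2$.
\end{lemma}
\begin{proof}
From $0.51082<\ln(5/3)<0.51083$ we get $0.09350<\phi(u)<0.09351$, and hence $2.673<\mu<2.674$. The bound $h(z)\le z^2/2-z^3/6+z^4/24$ gives $h(p)<0.00275$ and $h(q)<0.00484$. So $C=0.8\,\mu\,(0.04-h(q))$ lies between $0.075$ and $0.09$, and $\lambda\mu h(q)<0.00259$. Therefore
\[
pC-h(p)-\lambda\mu h(q)>0.005625-0.00275-0.00259>0.00028.
\]
The last claim follows from $e^{0.925}<2.53$ and $e^{0.9}<2.46$.
\end{proof}

\subsection{Adding the Three Phases}

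Now let $x_s$ refer to the first phase. That phase earns $\sum_sx_s$. By $(\ast)$, the expected number of fresh survivors is $m-\sum_s(m/s)\EE[x_s]$. For large $m$ we have $0<\gamma<1$, so Lemma~\ref{lem:crowd} gives
\[
\EE[\ALG]\le mD_0+\gamma m+\sum_{s=m+1}^N\left(1-\frac{\gamma m}{s}\right)\EE[x_s]
\le mD_0+\gamma m+\sum_{s=m+1}^N\left(1-\frac{\gamma m}{s}\right).
\]
Divide by $m$. By Lemma~\ref{lem:limits}, the last two terms together tend to
\[
(1-C)+e^{1-p}-1-(1-C)(1-p)=\left(1-\frac1e\right)e^{1-p}+h(p)-pC.
\]
Thus our bound on $\EE[\ALG]/m$, which does not depend on the algorithm, tends to
\[
\left(1-\frac1e\right)\bigl(e^{1-p}+\mu e^{1-q}\bigr)-\bigl(pC-h(p)-\lambda\mu h(q)\bigr).
\]
By Lemma~\ref{lem:opt}, $\OPT/m\to e^{1-p}+\mu e^{1-q}$. Since $0.00028/9.2>3\cdot10^{-5}$, Lemma~\ref{lem:numbers} proves Theorem~\ref{thm:main} once $m$ is large enough.

\section[Proof of Theorem 2]{Proof of Theorem~\ref{thm:lottery}}\label{sec:lottery}

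In this section and the next, let
\[
\Gamma=1-\frac1e,\qquad \theta(z)=1-e^{z-1},\qquad G(z)=\int_0^z e^{w-1}\,dw=\Gamma-\theta(z).
\]
Let $O_j$ be the set of items that a fixed optimal allocation gives to $j$, and let $\OPT_j=\min(B_j,\sum_{t\in O_j}b_{tj})$.

\subsection{The Lottery Algorithm}

The algorithm uses the thresholds of Perturbed Greedy \cite{AGKM11,Udw21} for small bids, and the free-disposal rule of \cite{FKMMP09,DHKMY16} for full bids. The point is that one potential pays for both rules.

Represent the lottery of $j$ by a non-increasing function $L_j:[0,1)\to[0,1]$. Here $L_j(z)$ is the fraction of the budget spent in outcome $z$, and $z$ is uniform. Define
\[
\alpha_j=B_j\int_0^1e^{z-1}L_j(z)\,dz.
\]
For each advertiser with a positive bid on item $t$, we specify how it would use a share $x$ of the item, together with an \emph{offer} $\pi_j(x)$.
\begin{itemize}
\item \emph{Full bid.} For $x\in[0,1]$, the item goes to the outcomes in $[1-x,1)$. After sorting, the new function is $1$ on $[0,x)$ and $L_j(z-x)$ for $z\ge x$. If $\alpha_j(x)$ is its potential, the offer is $\pi_j(x)=\Gamma B_j-\alpha_j(x)$.
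\item \emph{Any other bid.} Let $[0,z_0)$ be the outcomes with $L_j=1$. For $x\in[0,1-z_0]$, the item goes to the outcomes in $[z_0,z_0+x)$. The function stays non-increasing. The offer is $\pi_j(x)=b_{tj}\,\theta(z_0+x)$.
\end{itemize}
In both cases the new function is pointwise non-decreasing in $x$. Each offer is continuous, non-increasing, and zero at the right end of its domain.

Choose shares $x_j$ that maximize $\sum_j\int_0^{x_j}\pi_j$ subject to $\sum_jx_j\le1$, and put $P_t=\max_j\pi_j(x_j)$. If $P_t>0$, then optimality forces $\sum_jx_j=1$ and $\pi_j(x_j)=P_t$ whenever $x_j>0$. So in all cases,
\begin{equation}\label{eq:clear}
\pi_j(x_j)\le P_t\ \text{ for every bidder }j,\qquad\text{and}\qquad\sum_j\int_0^{x_j}\pi_j(x)\,dx\ge P_t.
\end{equation}

\subsection{Bounding the Revenue}

\begin{lemma}\label{lem:primal}
At the end of the input, $(1+\delta)\ALG\ge\sum_j\alpha_j+\sum_tP_t$.
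\end{lemma}
\begin{proof}
For a full bid,
\[
\alpha_j(x)=B_j\left(G(x)+\int_0^{1-x}e^{z+x-1}L_j(z)\,dz\right).
\]
This function is Lipschitz, and $\alpha_j'(x)=\alpha_j(x)+B_j/e-B_jL_j(1-x)$ almost everywhere. Revenue grows at rate $B_j(1-L_j(1-x))=\alpha_j'(x)+\pi_j(x)$. Hence the revenue equals the increase in $\alpha_j$ plus $\int_0^{x_j}\pi_j$.

For a small bid, let $g(z)\le b_{tj}$ be the payment in outcome $z$. The revenue minus the increase in $\alpha_j$ is
\[
\int_{z_0}^{z_0+x_j}\theta(z)g(z)\,dz
=\int_0^{x_j}\pi_j(x)\,dx-\int_{z_0}^{z_0+x_j}\theta(z)\bigl(b_{tj}-g(z)\bigr)\,dz.
\]
The last integrand is at most $\delta B_j$, and it vanishes unless this item exhausts the budget in outcome $z$. Over all items, these error terms therefore total at most $\delta B_j$ times the final probability that $j$ is exhausted. This is at most $\delta$ times the revenue from $j$. Summing and using \eqref{eq:clear} proves the lemma.
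\end{proof}

\begin{lemma}\label{lem:dual}
At the end of the input, $\alpha_j+\sum_{t\in O_j}P_t\ge\Gamma\OPT_j$ for every $j$.
\end{lemma}
\begin{proof}
Suppose $j$ has a full bid on some $t\in O_j$. Since $\alpha_j$ never decreases, \eqref{eq:clear} gives $P_t\ge\Gamma B_j-\alpha_j$, as needed.

Otherwise, discard from $O_j$ the items on which $j$ bids $0$. For each remaining $t$, let $z_t$ be the value of $z_0+x_j$ for that item, so that $P_t\ge b_{tj}\theta(z_t)$. For every $z<z_t$, item $t$ changes $L_j(z)$ to $\min(1,L_j(z)+b_{tj}/B_j)$, and no step decreases $L_j(z)$. Choose $b'_t\in[0,b_{tj}]$ with $\sum_{t\in O_j}b'_t=\OPT_j$. At the end,
\[
B_jL_j(z)\ge\sum_{t\in O_j}b'_t\,\mathbf 1[z<z_t].
\]
Thus $\alpha_j\ge\sum_{t\in O_j}b'_tG(z_t)$, and the claim follows from $G+\theta=\Gamma$.
\end{proof}

Summing Lemma~\ref{lem:dual} over $j$ and applying Lemma~\ref{lem:primal} proves Theorem~\ref{thm:lottery}.

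\section[Proof of Theorem 3]{Proof of Theorem~\ref{thm:separated}}\label{sec:separated}

\subsection{The Randomized Algorithm}

Classify each advertiser at its first positive bid $b$. If this bid is $\delta$-small, then all its bids are, and we call the advertiser \emph{small}. Otherwise all its positive bids equal $b$. As in \cite{AGKM11}, we split it into $\lceil B_j/b\rceil$ \emph{full} advertisers whose budgets sum to $B_j$ and, except possibly for the last, equal $b$. Each places a full bid whenever $j$ bids. This preserves $\OPT$, and an allocation earns at least as much from $j$ as from its parts.

For each item $t$, every advertiser with a positive bid computes a score.
\begin{itemize}
\item A full advertiser $j$ has one uniform seed $\xi_j\in[0,1]$. Its score is $B_j\theta(\xi_j)$ until it wins an item, and $0$ afterward.
\item A small advertiser $j$ has a \emph{level} $y_j$, initially $0$. It draws an exponential seed $\xi_{tj}$ of mean $1$, and its score is $b_{tj}\,\theta(y_j+\xi_{tj}b_{tj}/B_j)$.
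\end{itemize}
All seeds are independent, so ties between positive scores have probability zero. Let $P_t$ be the maximum of $0$ and the scores. If $P_t>0$, the highest score wins the item. Then every small advertiser with a positive bid updates
\[
y_j\gets\max\bigl(y_j,\ \theta^{-1}(P_t/b_{tj})\bigr),
\]
where $\theta^{-1}(z)=-\infty$ for $z\ge1$. Levels stay in $[0,1]$ because $P_t\ge0$.

\subsection{Bounding the Revenue}

Let $U_j$ be the sum of $b_{tj}-P_t$ over the items that $j$ wins. Then $\sum_jU_j+\sum_tP_t$ is the total of the winning bids.

\begin{lemma}\label{lem:small}
For a small advertiser $j$, we have $\EE[U_j+\sum_{t\in O_j}P_t]\ge\Gamma\OPT_j$. Moreover, its expected payment is at least $1-\sqrt\delta$ times the expected total of its winning bids.
\end{lemma}
\begin{proof}
Fix an item with $w=b_{tj}/B_j>0$, and condition on the past and on the other scores. Let $Q$ be the maximum of $0$ and those scores, let $y$ be the current level, and put $\tau=(\theta^{-1}(Q/b_{tj})-y)_+/w$. Write $\xi=\xi_{tj}$. The indicator that $j$ wins is $I=\mathbf 1[\xi<\tau]$, and the new level is $y'=y+w\min(\xi,\tau)$. For every continuous $F$,
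\begin{equation}\label{eq:comp}
\EE\bigl[I\,wF(y+w\xi)\bigr]=\int_0^\tau e^{-s}wF(y+ws)\,ds=\EE\int_y^{y'}F(z)\,dz.
\end{equation}
Let $Z$ be the final level. Summing \eqref{eq:comp} with $F=1-\theta$ gives $\EE[U_j]=B_j\EE[G(Z)]$. The update rule gives $P_t\ge b_{tj}\theta(Z)$ for every $t$. The first claim follows from $G+\theta=\Gamma$.

Let $S$ be the total of $j$'s winning bids divided by $B_j$. By \eqref{eq:comp} with $F=1$, the difference $S-Z$ is a sum of martingale increments $w(I-\min(\xi,\tau))$. Direct integration shows that such an increment has conditional second moment $w^2(1-e^{-\tau})=w^2\EE[I]$. Hence $\EE[(S-Z)^2]\le\delta\,\EE[S]$. Since $Z\le1$, the Cauchy--Schwarz and Markov inequalities give
\[
\EE[(S-1)_+]\le\sqrt{\EE[(S-Z)^2]\,\Pr[S>1]}\le\sqrt\delta\,\EE[S].
\]
The payment is $B_j(S-(S-1)_+)$, which proves the second claim.
\end{proof}

\begin{lemma}\label{lem:full}
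For a full advertiser $k$ and any item $t$ on which it has a positive bid, $\EE[U_k+P_t]\ge\Gamma B_k$.
\end{lemma}
\begin{proof}
We follow the coupling argument of \cite{DJK13}. Fix all seeds except $\xi_k$, and mark the run without $k$ by a superscript $0$. We claim two invariants. First, $y_j\le y_j^0$ for every small $j$. Second, a full $j\ne k$ that is unmatched in the run without $k$ is also unmatched in the real run.

Suppose these hold before item $t'$. Every score of an advertiser other than $k$ is then at least as large in the real run, so $P_{t'}\ge P^0_{t'}$. The level update preserves the first invariant. Suppose a full $j\ne k$ wins in the real run and is still unmatched in the other. Its score there is $P_{t'}\ge P^0_{t'}$, so it wins there too. This preserves the second invariant.

The two runs coincide until $k$ wins an item. Put $z=\max(0,\theta^{-1}(P_t^0/B_k))$, which does not depend on $\xi_k$. If $\xi_k<z$, then $k$ wins item $t$ or an earlier one, and $U_k=B_ke^{\xi_k-1}$. Averaging over $\xi_k$ gives $\EE[U_k]\ge B_kG(z)$. Also, $P_t\ge P^0_t\ge B_k\theta(z)$. Adding these proves the lemma.
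\end{proof}

The sets $O_j$ are disjoint, so Lemmas~\ref{lem:small} and~\ref{lem:full} show that the winning bids total at least $\Gamma\OPT$ in expectation. Full advertisers pay their winning bids exactly, and Lemma~\ref{lem:small} bounds the loss for small ones. This proves Theorem~\ref{thm:separated}.

\section*{AI Usage}
This paper was written by an AI system, starting from \cite{PZ26}. No proof relies on a computer calculation.

\appendix

\section{A Lottery Algorithm for General Bids}\label{app:general}

The following bound combines list scheduling with the primal--dual method for concave returns \cite{DJ12}.

\begin{lemma}
For arbitrary bids, some lottery algorithm has ratio at least $(1+e^{-2})/2>0.567$.
\end{lemma}
\begin{proof}
Let $S_j$ be the total of the bids that $j$ wins divided by $B_j$, and let $y_j=\EE[S_j]$. A share $x$ of an item always goes to the $x$ fraction of outcomes with the smallest $S_j$. No bid exceeds $B_j$, so by induction $S_j$ is supported on some interval $[\ell,\ell+1]$ with $\ell\ge0$. If $\ell<1$, convexity gives
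\[
\EE[(1-S_j)_+]\le(1-\ell)(1+\ell-y_j)\le(1-y_j/2)^2.
\]
If $\ell\ge1$, the left side is zero. So the revenue from $j$ is at least $B_jf(y_j)$, where $f(y)=y-y^2/4$.

For $y\in[0,2]$, define $\vartheta(y)=\int_y^2e^{y-z}f'(z)\,dz$. This function decreases from $(1+e^{-2})/2$ to $0$, and $f'=\vartheta-\vartheta'$. Choose the shares as in Section~\ref{sec:lottery}, with offers $\pi_j(x)=b_{tj}\,\vartheta(y_j+xb_{tj}/B_j)$ on the domain where the argument is at most $2$. By \eqref{eq:clear}, the final values satisfy
\[
\ALG\ge\sum_jB_jf(y_j)\ge\sum_jB_j\bigl(\vartheta(0)-\vartheta(y_j)\bigr)+\sum_tP_t,
\]
and $P_t\ge b_{tj}\vartheta(y_j)$ for all $t$ and $j$. Grouping the prices by the sets $O_j$ gives $\ALG\ge\vartheta(0)\OPT$.
\end{proof}

\end{document}
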